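\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fD}{\mathfrak{D}}

\begin{document}

\title{Optimal recursions for the time-delay moments\\ at arbitrary Dyson index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Dyson indices $\beta>0$ for which the moments $\tau_k$ of the proper delay times of a chaotic cavity with $N$ channels satisfy a linear recursion in $k$ with coefficients polynomial in $k$ and $N$. Such a recursion exists if and only if $\beta$ is rational. For $\beta/2=p/q$ in lowest terms we construct one with $pq+p+q$ terms and coefficients of degree $pq+p+q$ in $k$, and we prove that neither number can be lowered. The construction also gives a linear differential equation of order $pq+p+q$ for the density of the Laguerre $\beta$-ensemble. The integrality of the $1/N$-expansion is discussed for all $\beta$.
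\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Background}

The proper delay times of a cavity with $N$ open channels are the eigenvalues of its Wigner--Smith matrix $Q$. For a ballistic chaotic cavity with ideal leads, Brouwer, Frahm and Beenakker \cite{BFB} found that the eigenvalues $\lambda_i>0$ of $(NQ)^{-1}$, in units of the Heisenberg time, have joint density proportional to
\begin{equation}\label{jpdf}
\prod_{i<j}|\lambda_i-\lambda_j|^{2\kappa}\prod_i\lambda_i^{\kappa N}\ex^{-\kappa N\lambda_i},\qquad \kappa=\beta/2 .
\end{equation}
The physical values are $\beta=1,2,4$. We allow any $\beta>0$, and study the moments and their large-$N$ coefficients,
\[
\tau_k=\E\Big[\frac1N\sum_{i=1}^N\lambda_i^{-k}\Big]=\sum_{g\ge0}\tau_{k,g}N^{-g},\qquad k<\kappa N+1 .
\]

Cunden, Mezzadri, Simm and Vivo \cite{CMSV} proved a three-term recursion for $\tau_k$ at $\beta=2$ and a pair of coupled recursions at $\beta=1$. These belong to the family of recursions started by Harer and Zagier \cite{HZ,HT,Led}. Rahman and Forrester \cite{RF} then obtained homogeneous recursions for $\beta=1,2,4$, from differential equations for the density. Their method applies whenever $\beta$ or $4/\beta$ is an even integer. It needs $|\det(x-\cdot)|^\beta$ to be a polynomial, and reaches the second family by duality. The recent work \cite{FRS} uses it in the same range. To our knowledge no such recursion was known for any other $\beta$, for instance $\beta=3$, and no lower bound on the length was known for general $\beta$.

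For general $\beta$ the moments are available as sums over partitions \cite{FLD,MRW,MS}. We use the following form. Let $J_\mu$ be the Jack polynomial with parameter $1/\kappa$. The box in row $i$ and column $j$ of a Young diagram has content $c(i,j)=(j-1)/\kappa-(i-1)$.

\begin{proposition}[\cite{FLD,Ruz}, and \cite{Mac}, Section VI.10]\label{prop:jack}
If $\kappa N>|\mu|-1$, the mean of $J_\mu$ evaluated at the variables $(N\lambda_i)^{-1}$ is $\prod_{\square\in\mu}(N+c(\square))/(N-c(\square))$. Consequently, for $k\ge1$,
\begin{equation}\label{jack}
\tau_k=\frac{kN^{k-1}}{\kappa}\sum_{\mu\vdash k}\frac1{\|J_\mu\|^2}\prod_{\square\in\mu,\ \square\ne(1,1)}c(\square)\ \prod_{\square\in\mu}\frac{N+c(\square)}{N-c(\square)},
\end{equation}
where $\|J_\mu\|^2=\prod_{\square\in\mu}(\mathrm{arm}/\kappa+\mathrm{leg}+1)((\mathrm{arm}+1)/\kappa+\mathrm{leg})>0$.
\end{proposition}

In particular $\tau_k$ is a rational function of $N$. Transposing the diagrams in \eqref{jack} gives the known duality
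\begin{equation}\label{dual}
\tau_k \text{ is invariant under } (\kappa,N)\mapsto(1/\kappa,-\kappa N).
\end{equation}

\subsection{Main results}

By a \emph{uniform recursion with $n+1$ terms} we mean an identity of rational functions of $N$,
\begin{equation}\label{uniform}
\sum_{j=0}^{n}U_j(k,N)\,\tau_{k-j}=0\qquad\text{for all large }k,
\end{equation}
where the $U_j\in\C[k,N]$ are not all zero. When $\kappa=p/q$ with $p,q$ coprime positive integers, put
\[
D=pq+p+q,\qquad \fD=\{i\kappa-j:\ 0\le i\le q,\ 0\le j\le p\}\setminus\{0\},\qquad \Pi=\prod_{\delta\in\fD}\delta .
\]
Only the pairs $(0,0)$ and $(q,p)$ give the same value of $i\kappa-j$, namely $0$. So $\fD$ has $D-1$ elements. It is symmetric about $0$, so $D$ is odd.

\begin{theorem}[Recursion at rational $\beta$]\label{thm:exist}
Let $\beta=2p/q$. There are polynomials $C_j(k,N)$, of total degree at most $D$ and of degree at most $D-1$ in $N$, such that
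\begin{equation}\label{rec}
\sum_{j=0}^{D-1}C_j(k,N)\,\tau_{k-j}=0
\end{equation}
for all $N\ge1$ and all integers $k<\kappa N+1$. The first and last coefficients are
\[
C_0=k\prod_{\delta\in\fD}\Big(k-\delta(N-1)-\frac{\delta(\delta+1)}{\kappa}\Big),\qquad C_{D-1}=\Pi\,N^{D-1}(k-D).
\]
\end{theorem}

All the $C_j$ are specified in Theorem~\ref{thm:lag} and Remark~\ref{rmk:our} below. For integer $\beta$ the operator that produces them is given in closed form in the Appendix.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\beta=2p/q$. Every uniform recursion has at least $D$ terms, and has a coefficient of degree at least $D$ in $k$.
\end{theorem}

\begin{theorem}[Irrational $\beta$]\label{thm:irr}
If $\beta$ is irrational there is no uniform recursion. Nor is there a nontrivial finite relation $\sum_{j,l}U_{j,l}(k,g)\tau_{k-j,g-l}=0$, with $U_{j,l}\in\C[k,g]$, valid for all large $k$ and $g$.
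\end{theorem}

Thus the shortest recursion has $3$ terms for $\beta=2$, $5$ for $\beta=1,4$, $11$ for $\beta=3$, and $3\beta+2$ for every odd $\beta$. Expanding \eqref{rec} in powers of $1/N$ extends the double recursions of \cite{CMSV} to all rational $\beta$.

\begin{cor}[Double recursion for the large-$N$ coefficients]
Write $C_j=\sum_{l=0}^{D-1}C_{j,l}(k)N^{D-1-l}$, and put $\tau_{k,g}=0$ for $g<0$. For $k\ge D-1$ and $g\ge0$,
\[
\sum_{j,l=0}^{D-1}C_{j,l}(k)\,\tau_{k-j,g-l}=0 .
\]
Since $C_{0,0}(k)=\Pi k\neq0$, this determines all $\tau_{k,g}$ from those with $k\le D-2$.
\end{cor}

The proofs are in Section~\ref{sec:lag}. For existence, we show that the mean of the power $p-q\kappa$ of a characteristic polynomial satisfies a null-vector equation of order $D+1$, for every $\kappa$. At $\kappa=p/q$ the exponent vanishes, and the first-order term is an equation for the resolvent. For the lower bounds we follow the poles in $N$, first of the moments and then of the other series solutions of that equation.

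Several ingredients are due to others. Null-vector equations go back to \cite{BPZ}, and their use for characteristic polynomials of $\beta$-ensembles is well established \cite{Rum,DL}. The location and residues of the poles of conformal blocks are Zamolodchikov's \cite{Zam}, and our blocks are irregular ones in the sense of Gaiotto \cite{Gai}. Rational coupling was exploited in Jack sums by Ha \cite{Ha}, and it enters the characterisation of $\mathrm{Sine}_\beta$ by loop equations of Bourgade and Huang \cite{BH}. Chaudhuri and Do \cite{ChDo} studied existence and non-existence of Harer--Zagier recursions for problems with Schur expansions, which correspond to $\beta=2$.

\section{The integrality conjecture}

It was conjectured in \cite{CMSV} that $\tau_{k,g}\in\N=\{0,1,\dots\}$ for $\beta=1,2$. Cunden, Dahlqvist and O'Connell \cite{CDO} proved this for $\beta=2$, for all cumulants. For general $\beta$, Ruzza \cite{Ruz} expressed the coefficients through the $b$-Hurwitz numbers of \cite{CD,BCD}, where $b=2/\beta-1$. The next statement is close to those works, and we claim little novelty for it. We include a short direct proof, since it gives the exact range of the conjecture. It is not used in Section~\ref{sec:lag}.

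Put $T_n=N^{-1}\sum_i\lambda_i^{-n}$. Let $H(n_1,\dots,n_l)$ be $(\kappa N^2)^{l-1}$ times the joint cumulant of $T_{n_1},\dots,T_{n_l}$, so that $H(k)=\tau_k$.

\begin{proposition}
Each $H(n_1,\dots,n_l)$ is a power series in $1/N$ whose coefficients are polynomials in $b$ with coefficients in $\N$. The numbers $\tau_{k,g}$ are all integers if and only if $2/\beta$ is an integer.
\end{proposition}

\begin{proof}
Let $f$ be a polynomial in $T_1,T_2,\dots$, let $n\geq1$, and let $N$ be large. Integration by parts along $\sum_i\lambda_i^{1-n}\partial_{\lambda_i}$ gives
\[
\E[T_nf]=\E\Big[\Big(T_{n-1}+\sum_{k=1}^{n-1}T_kT_{n-k}+\frac{b(n-1)}{N}T_n\Big)f+\frac{1+b}{N^2}\sum_{m\ge1}mT_{m+n}\frac{\partial f}{\partial T_m}\Big].
\]
Take for $f$ the formal series $\exp\sum_m s_mT_m$, divide by $\E f$, and differentiate in the $s_m$. For any list $M$ of positive integers we get, with $H(0,M)=\mathbf 1_{M=\emptyset}$,
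\begin{align*}
H(n,M)={}&H(n-1,M)+\sum_{k=1}^{n-1}\sum_{I\sqcup J=M}H(k,I)H(n-k,J)+\sum_{m\in M}mH(n+m,M\setminus m)\\
&+\frac{b(n-1)}NH(n,M)+\frac{1+b}{N^2}\sum_{k=1}^{n-1}H(k,n-k,M).
\end{align*}
By Proposition~\ref{prop:jack} each $H$ is a Laurent series in $1/N$. Order the coefficients of $N^{-g}$ first by the sum of the arguments, then by $g$, then by the number of arguments. The equation expresses each coefficient as a polynomial over $\N[b]$ in earlier ones. By induction each lies in $\N[b]$, and vanishes for $g<0$.

If $2/\beta$ is an integer then $b\in\N$, so $\tau_{k,g}\in\N$. Conversely, $\tau_2=2N^2/((N-2/\beta)(N+1))$ gives $\tau_{2,g}+\tau_{2,g-1}=2(2/\beta)^g$. This is an integer for every $g$ only if $2/\beta$ is one.
\end{proof}

\section{Moments of the Laguerre $\beta$-ensemble}\label{sec:lag}

\subsection{Technical results}

Let $w_1,\dots,w_N>0$ have density proportional to $\prod_{i<j}|w_i-w_j|^{2\kappa}\prod_iw_i^{\kappa a}\ex^{-\kappa w_i}$, where $\kappa a>-1$. Let $\rho$ be the one-point density and $m_k=\E\sum_iw_i^k$. Put
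\[
\Delta(u)=\frac{u^2-(\kappa-1)^2}{4\kappa},\qquad \Delta_{r,s}=\Delta(r\kappa-s).
\]
We use the Virasoro algebra, $[L_m,L_n]=(m-n)L_{m+n}+\text{central term}$, with central charge $13-6\kappa-6/\kappa$. Let $V(h)$ be the Verma module of highest weight $h$, with highest weight vector $v$ and contravariant form $\langle\cdot,\cdot\rangle$. A vector is \emph{singular} if it is killed by all $L_m$ with $m\ge1$. For $r,s\geq1$ let $\Gamma_{r,s}$ be the list of the $rs$ numbers
\[
(r-1-2i)\kappa-(s-1-2j),\qquad 0\le i<r,\quad 0\le j<s .
\]
We quote four classical facts. For the first three see \cite{FF,Kent1,Kent2,IK}, and for the fourth see \cite[Chapter 9]{DMS}.

\medskip\noindent\textbf{(V1) Kac determinant.} The Gram determinant of $V(h)$ at level $n$ is a nonzero constant times $\prod_{rs\le n}(h-\Delta_{r,s})^{\mathfrak p(n-rs)}$, where $\mathfrak p$ is the partition function.

\medskip\noindent\textbf{(V2) Singular vectors.} The singular vectors of $V(\Delta_{r,s})$ at level $rs$ form a line. It is spanned by $S_{r,s}v$, where $S_{r,s}=L_{-1}^{rs}+\cdots$ is a combination of ordered monomials in $L_{-1},L_{-2},\dots$ whose coefficients are Laurent polynomials in $\kappa$.

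\medskip\noindent\textbf{(V3) Feigin--Fuchs projections.} Let $h=\Delta(u)$. The operators $\ell_m=-x^{m+1}\partial_x-(m+1)hx^m$ satisfy $[\ell_m,\ell_n]=(m-n)\ell_{m+n}$. Substituting $L_{-n}\mapsto\ell_{-n}$ gives
\begin{equation}\label{FF1}
S_{r,s}(\ell)\,x^e=\prod_{\gamma\in\Gamma_{r,s}}\big(\Delta(u+\gamma)-h-\Delta_{r,s}-e\big)\,x^{e-rs}.
\end{equation}
Substituting commuting variables, $L_{-1}\mapsto\eta$, $L_{-2}\mapsto\kappa\xi^2$ and $L_{-n}\mapsto0$ for $n\ge3$, gives
\begin{equation}\label{FF2}
S_{r,s}\mapsto\prod_{\gamma\in\Gamma_{r,s}}(\eta+\gamma\xi).
\end{equation}

\noindent\textbf{(V4) Free field.} The Fock module $F_\sigma=\C[t_1,t_2,\dots]$ is a Virasoro module graded by $\deg t_n=n$. The vector $1$ has highest weight $\Delta(\sigma-\kappa+1)$, and for $n\ge1$, with $\partial_m=\partial/\partial t_m$,
\begin{equation}\label{fock}
L_{-n}=\sum_{m\ge1}mt_{m+n}\partial_m+\kappa\sum_{k=1}^{n-1}t_kt_{n-k}-\big(\sigma+(n-1)(\kappa-1)\big)t_n .
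\end{equation}
The vertex operator
\[
\Phi f=x^{\sigma\varepsilon}\exp\Big(-2\kappa\varepsilon\sum_{n\ge1}\frac{x^nt_n}n\Big)f(t_1+\varepsilon x^{-1},t_2+\varepsilon x^{-2},\dots)
\]
maps $F_\sigma$ to series in $x$ with coefficients in $F_{\sigma+2\kappa\varepsilon}$. It satisfies $\Phi L_m=(L_m+\ell_m)\Phi$ for all $m\in\Z$, where $h=\Delta(2\kappa\varepsilon-\kappa+1)$.

\medskip
For the Laguerre ensemble we take
\[
u=\kappa a-\kappa+1,\qquad h=\Delta(u),\qquad \nu=\kappa(N+a/2),\qquad \theta=x\partial_x,
\]
and define
\begin{equation}\label{Dn}
\cD_1=-\partial_x-\frac\sigma2,\qquad \cD_n=-x^{1-n}\partial_x+\nu x^{1-n}+(n-1)hx^{-n}+\frac\kappa4\mathbf 1_{n=2}\quad(n\ge2).
\end{equation}
We write $S(\cD)$ for the result of the substitution $L_{-n}\mapsto\cD_n$.

\begin{theorem}[Laguerre ensemble at rational $\beta$]\label{thm:lag}
Let $\kappa=p/q$ and $\sigma=0$. Then
\begin{equation}\label{M}
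x^{D+1}S_{q+1,p+1}(\cD)=\cM\,\theta,\qquad \cM=\sum_{j=0}^{D-1}x^jB_j(\theta),
\end{equation}
where $B_j$ is a polynomial in $\theta,N,a$ of total degree at most $D-j$, whose part of degree $D-j$ is divisible by $\theta$. Moreover
\[
B_0=\theta\prod_{\delta\in\fD}(\theta-e_\delta),\qquad e_\delta=\frac{\delta(u+\delta)}\kappa,\qquad B_{D-1}=\Pi(\theta-1).
\]
For every $N\ge1$ and every complex $k$ with $\operatorname{Re}k<\kappa a+1$,
\begin{equation}\label{reclag}
\sum_{j=0}^{D-1}(-1)^jB_j(k-j)\,m_{j-k}=0 .
\end{equation}
On $(0,\infty)$ the density satisfies the equation $\sum_j(-w)^jB_j(w\partial_w)\big(w\rho(w)\big)=0$, of order $D$.
\end{theorem}

\begin{rmk}\label{rmk:our}
The ensemble \eqref{jpdf} is the case $a=N$, $w_i=N\lambda_i$, and then $\tau_k=N^{k-1}m_{-k}$. So Theorem~\ref{thm:exist} follows, with $C_j(k,N)=(-N)^jB_j(k-j)|_{a=N}$.
\end{rmk}

The lower bounds come from the minimality of $\cM$. Let $K=\C(N)$ and
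\[
\widehat R=\sum_{k\ge1}\tau_k\,(-x/N)^k\in K[[x]].
\]

\begin{theorem}[Minimal operator]\label{thm:min}
Let $\kappa=p/q$ and $a=N$. A differential operator $\cU$ with coefficients in $K(x)$ satisfies $\cU\widehat R\in K(x)$ if and only if it is a left multiple of $\cM$.
\end{theorem}

\subsection{Two algebraic lemmas}

The first lemma is the standard construction of conformal blocks. It holds over any field containing $\C$. Let $h=\Delta(u)$, let $V(h')$ be irreducible with highest weight vector $v'$, and let $e=h'-h-\Delta_0$ for a scalar $\Delta_0$. For $l\in\Z$ let $\cT_l$ be the space of formal series $\sum_{n\ge0}x^{e+n-l}\xi_n$, with $\xi_n$ at level $n$ of $V(h')$. The Virasoro algebra acts on $\bigoplus_l\cT_l$ by $L_m+\ell_m$, and $\cT_l$ has weight $\Delta_0+l$. For a polynomial $Y$ in the $L_{-n}$, let $Y^\sharp$ be its image under the homomorphism $L_{-n}\mapsto-\ell_n$.

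\begin{lemma}\label{lem:block}
\emph{(a)} There is a unique singular $\Psi=\sum_nx^{e+n}\psi_n\in\cT_0$ with $\psi_0=v'$. It is determined by $\langle Yv',\Psi\rangle=Y^\sharp x^e$ for all $Y$.

\emph{(b)} If $\Delta_0=\Delta_{r,s}$ and $h'=\Delta(u+\gamma)$ with $\gamma\in\Gamma_{r,s}$, then $S_{r,s}\Psi=0$.

\emph{(c)} For all $r,s$ we have $S_{r,s}^\sharp x^e=\prod_{\gamma\in\Gamma_{r,s}}\big(\Delta(u+\gamma)-\Delta_0+h'-\Delta_{r,s}\big)\,x^{e+rs}$.
\end{lemma}

\begin{proof}
The form is nondegenerate. So a series $\Xi$ is singular if and only if $\langle L_{-n}\xi,\Xi\rangle=-\ell_n\langle\xi,\Xi\rangle$ for all $\xi$ and all $n\ge1$. Equivalently, $\langle Yv',\Xi\rangle=Y^\sharp\langle v',\Xi\rangle$ for all $Y$. This proves (a). It also shows that a singular $\Xi$ with $\langle v',\Xi\rangle=0$ is zero.

In (b), the series $S_{r,s}\Psi$ is singular by (V2), and $\langle v',S_{r,s}\Psi\rangle=S_{r,s}(\ell)x^e=0$ by \eqref{FF1}.

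For (c), note that $-\ell_nx^e=(e+(n+1)h)x^{e+n}$ and $\ell_{-n}x^{E}=(e+(n+1)h)x^{E-n}$ when $E=-e-2h$. Hence $Y^\sharp x^e$ and $Y(\ell)x^E$ have the same coefficient for homogeneous $Y$. Now apply \eqref{FF1}.
\end{proof}

The second lemma is also known in the theory of Fock modules \cite{FF,IK}. We derive it to fix the conventions.

\begin{lemma}\label{lem:fock}
For any $\kappa>0$ and $\sigma=p-q\kappa$, we have $S_{q+1,p+1}1=0$ in $F_\sigma$.
\end{lemma}

\begin{proof}
The weight of $1$ is $\Delta_0=\Delta_{q+1,p+1}$. Apply (V4) with $u=2\kappa\varepsilon-\kappa+1$. The target $F_{\sigma+2\kappa\varepsilon}$ has highest weight $h'=\Delta(u+\sigma)$, and $e=\sigma\varepsilon$. For generic $\varepsilon$ the module $V(h')$ is irreducible by (V1). It is then isomorphic to the target, because the graded dimensions agree. So $\Phi1=\Psi$. Since $\sigma\in\Gamma_{q+1,p+1}$, Lemma~\ref{lem:block}(b) gives $\Phi(S_{q+1,p+1}1)=S_{q+1,p+1}\Psi=0$. Finally, $\Phi$ is injective.
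\end{proof}

\subsection{Proof of the recursion}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
The moments are analytic in $a$, so for \eqref{reclag} we may assume $\kappa a>1$.

\medskip\noindent\emph{Step 1: loop equations.} Let $\kappa>0$ and $\sigma\in\mathbb R$ be arbitrary, and let $x>0$. On the region $y_1,\dots,y_N>x$ put
\[
\Omega=\prod_iy_i^\sigma(y_i-x)^{\kappa a}\ex^{-\kappa y_i}\prod_{i<j}|y_i-y_j|^{2\kappa},\qquad \pi_n=\sum_iy_i^{-n},\qquad Z[f]=\int f\,\Omega\,dy .
\]
Here $f\in F_\sigma$ is evaluated at $t_n=\pi_n+\frac a2x^{-n}+\frac12\mathbf 1_{n=1}$. For $n\geq1$ the integral of $\sum_i\partial_{y_i}(y_i^{1-n}f\Omega)$ vanishes, which gives
\[
0=Z\Big[-\sum_mm\pi_{m+n}\partial_mf+f\Big((\sigma+(n-1)(\kappa-1))\pi_n-\kappa\sum_{k=1}^{n-1}\pi_k\pi_{n-k}-\kappa\pi_{n-1}+\kappa a\sum_i\frac{y_i^{1-n}}{y_i-x}\Big)\Big].
\]
Differentiating in $x$ gives
\[
\partial_xZ[f]=-Z\Big[\frac a2\sum_mmx^{-m-1}\partial_mf+\kappa af\sum_i\frac1{y_i-x}\Big].
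\]
Add $x^{1-n}$ times the second identity to the first, and use $(y^{1-n}-x^{1-n})/(y-x)=-\sum_{k=1}^{n-1}y^{-k}x^{k-n}$. Rewriting the $\pi_k$ in terms of the $t_k$ and comparing with \eqref{fock}, we find
\begin{align*}
Z[L_{-1}f]&=\Big(-\partial_x-\frac{\sigma a}{2x}-\frac\sigma2-\kappa N\Big)Z[f],\\
Z[L_{-n}f]&=\Big(-x^{1-n}\partial_x+\Big((n-1)h-\frac{\sigma a}2\Big)x^{-n}+\frac{\kappa a}2x^{1-n}+\frac\kappa4\mathbf 1_{n=2}\Big)Z[f],\qquad n\ge2,
\end{align*}
where we used $h=\kappa a^2/4+(1-\kappa)a/2$. Therefore $G[f]=x^{\sigma a/2}\ex^{\kappa Nx}Z[f]$ satisfies $G[L_{-n}f]=\cD_nG[f]$ for all $n\ge1$. Substituting $y_i=x+w_i$ shows that $G[1]$ is a constant multiple of
\[
G_\sigma(x)=x^{\sigma a/2}\,\E\prod_i(x+w_i)^\sigma .
\]
By Lemma~\ref{lem:fock}, whenever $\kappa=(p-\sigma)/q>0$,
\begin{equation}\label{bpz}
\cL_\sigma G_\sigma=0,\qquad \cL_\sigma=x^{D+1}S_{q+1,p+1}(\cD).
\end{equation}

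\noindent\emph{Step 2: the limit $\sigma\to0$.} The operator $\cL_\sigma$ is a polynomial in $x,\theta,N,a$, and by (V2) its coefficients are smooth in $\sigma$ near $0$. By dominated convergence, $(G_\sigma-1)/\sigma$ converges, with all its $x$-derivatives, to
\[
G^{(1)}(x)=\frac a2\log x+\E\sum_i\log(x+w_i),
\]
where the mean is now taken at $\kappa=p/q$. So \eqref{bpz} gives
\[
\cL_01=0,\qquad \cL_0G^{(1)}=-\partial_\sigma(\cL_\sigma1)|_{\sigma=0}\in\C[x].
\]
The first identity says that $\cL_0=\cM\theta$ with $\cM=\sum_{j\ge0}x^jB_j(\theta)$. The second then says that
\begin{equation}\label{res}
\cM R\in\C[x],\qquad\text{where}\quad R(x)=\E\sum_i\frac{x}{x+w_i}.
\end{equation}

\noindent\emph{Step 3: the coefficients.} From now on $\kappa=p/q$, so $\Gamma_{q+1,p+1}$ consists of the numbers $2\delta$ with $\delta\in\fD$, and of $0$ twice. Give $x,\theta,N,a$ degree one; commutators lower the degree. We have $x\cD_1=-\theta$. The operator $x^2\cD_2$ has degree two, with top part $\kappa X/4$, where $X=x^2+(4N+2a)x+a^2$. For $n\ge3$ the operator $x^n\cD_n$ has degree $2<n$. By \eqref{FF2}, $\cM$ has degree $D$, with top part
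\[
\theta\prod_{\delta\in\fD}\big(\theta-\delta\sqrt X\,\big).
\]
This proves the degree statements. It also shows that $B_j=0$ for $j\ge D$, and that $B_{D-1}=\Pi\theta+\text{const}$.

To find the constant, reduce $S_{q+1,p+1}(\cD)\in\C[x^{-1},\partial_x]$ modulo the ideal generated by $x^{-2}$. The quotient is commutative, and $\cD_n$ vanishes in it for $n\ge3$. By \eqref{FF2} the result is divisible by $\partial_x^2$. So $S_{q+1,p+1}(\cD)$ has no term $x^{-1}\partial_x$, which means that $\theta B_{D-1}(\theta)=\Pi\,\theta(\theta-1)$.

Finally, setting $x=0$ in $x^n\cD_n$, with $\theta$ kept fixed, leaves $x^n\ell_{-n}$. So \eqref{FF1} gives the formula for $B_0$, because $\Delta_{q+1,p+1}=0$ and $\Delta(u+2\delta)-h=e_\delta$.

\medskip\noindent\emph{Step 4: moments and density.} For a function $\varphi$ of $w$ put
\[
T(\varphi)=\sum_j\E\sum_i\Big[B_j(-w\partial_w)\big((-w)^j\varphi\big)\Big](w_i),
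\]
and let $\varphi_x(w)=x/(x+w)$. We have $\theta\varphi_x=-w\partial_w\varphi_x$, and $(x^j-(-w)^j)\varphi_x$ is a polynomial in $x$ and $w$. Hence, by \eqref{res}, $T(\varphi_x)$ is a polynomial in $x$. Each $|(w\partial_w)^n\varphi_x|$ is at most a constant times $\varphi_x\le1$. So $T(\varphi_x)$ is bounded for $x>0$ and tends to $0$ as $x\to0$. It therefore vanishes identically.

For $0<\operatorname{Re}k<1$ we have $\int_0^\infty\varphi_x(w)x^{-k-1}dx=\pi w^{-k}/\sin\pi k$, so $T(w^{-k})=0$. This is \eqref{reclag}, and it extends analytically in $k$ and $a$ to the stated range.

Equation \eqref{reclag} says that the Mellin transform of the distribution $\sum_j(-w)^jB_j(w\partial_w)(w\rho)$ vanishes. So this distribution is zero on $(0,\infty)$. The coefficient of $(w\partial_w)^D$ is $1$, so $\rho$ is a classical solution.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{lemma}\label{lem:rect}
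Let $(i,j)\ne(1,1)$ and $N_0=c(i,j)$. Suppose either that $\kappa$ is irrational, or that $\kappa=p/q$, $i\le q$ and $j$ is large. Then $N_0\ne0$, the functions $\tau_k$ with $k<ij$ are regular at $N_0$, and $\tau_{ij}$ has a pole at $N_0$.
\end{lemma}

\begin{proof}
In the first case $(i,j)$ is the only box of content $N_0$. In the second case those boxes are $(i+tq,j+tp)$ with $t\ge0$. So a diagram that contains such a box contains the $i\times j$ rectangle. No term of \eqref{jack} is singular at $N_0$ for $k<ij$, and for $k=ij$ only the rectangle can contribute a pole.

It remains to see that the numerator of that term does not vanish. In both cases $(1,1)$ is the only box of the rectangle with content $0$. Also $N_0+c(\square)\ne0$ on the rectangle, by irrationality in the first case and by positivity in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Multiply a relation for the $\tau_{k,g}$ by $N^{-g}$ and sum over $g$. The variable $g$ becomes $-N\partial_N$. After a shift of $k$, either kind of recursion therefore gives
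\[
\sum_{j=0}^n\cU_j\,\tau_{k-j}\in\C[N,N^{-1}]\qquad\text{for all large }k .
\]
Here the $\cU_j$ are differential operators in $N$, possibly of order zero, with coefficients in $\C[k,N,N^{-1}]$, and $\cU_0\ne0$. Let $U(k,N)$ be the leading coefficient of $\cU_0$.

Take $k=ij$ large and $N_0=c(i,j)$. By Lemma~\ref{lem:rect}, $\cU_0\tau_k$ is regular at $N_0$ while $\tau_k$ is not. The pole of highest order can cancel only if $U(ij,c(i,j))=0$. This holds for all large $i,j$. The polynomials $ij$ and $c(i,j)$ are algebraically independent, so $U=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The operators $\cU$ with $\cU\widehat R\in K(x)$ form a left ideal, which contains $\cM$ by \eqref{rec}. The ring is Euclidean, so the ideal has a generator $\cP$, and $\cP$ is a right factor of $\cM$. It suffices to prove that $\cP$ has order at least $D$.

Multiplying on the left by an element of $K(x)$, we arrange that
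\[
\cP=\sum_{j\ge0}x^jP_j(\theta,N),\qquad P_j\in\C[\theta,N],\qquad P_0\ne0,\qquad \cP\widehat R\in K[x].
\]
Call $\delta\in\fD\cup\{0\}$ a \emph{root} if $P_0(e_\delta(N),N)=0$ identically. This does not depend on the normalisation of $\cP$. The function $e_\delta(N)$ is affine with slope $\delta$, so these $D$ functions are distinct. We show that every $\delta$ is a root, which gives $\deg_\theta P_0\ge D$.

We use the following observation. Let $F=\sum_{n\geq0}F_nx^{e+n}$ with $F_n\in K$ and $e\in\C[N]$, and suppose that $x^{e+d}$ has coefficient zero in $\cP F$. Then $P_0(e+d,N)F_d$ is a $\C[N]$-combination of $F_0,\dots,F_{d-1}$. Hence
\begin{equation}\label{pole}
F_0,\dots,F_{d-1}\text{ regular at }N_0\text{ and }F_d\text{ not}\quad\Longrightarrow\quad P_0(e(N_0)+d,N_0)=0 .
\end{equation}

\noindent\emph{Step 1: $i\kappa$ is a root for $1\le i\le q$.} For large $j$, apply \eqref{pole} and Lemma~\ref{lem:rect} to $F=\widehat R$, with $e=0$, $d=ij$ and $N_0=c(i,j)$. One checks that $e_{i\kappa}(N_0)=ij$. So $P_0(e_{i\kappa}(N),N)$ has infinitely many zeros.

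\medskip\noindent\emph{Step 2: a second solution.} Fix $\delta=i\kappa$ with $1\le i\le q$. Apply Lemma~\ref{lem:block} over $K$, with
\[
u=\kappa N-\kappa+1,\qquad \Delta_0=\Delta_{q+1,p+1}=0,\qquad h'=\Delta(u+2\delta),\qquad e=e_\delta .
\]
The module $V(h')$ is irreducible by (V1), since $h'$ is not constant in $N$. Let $\chi$ be the character with $\chi(L_{-1})=-\nu$, $\chi(L_{-2})=\kappa/4$ and $\chi(L_{-n})=0$ for $n\ge3$. Regard it as a linear form on $V(h')$ by $\chi(Yv')=\chi(Y)$. By \eqref{Dn},
\[
\cD_n=\ex^{\nu x}\big(\ell_{-n}+\chi(L_{-n})\big)\ex^{-\nu x}.
\]
Applying $\chi$ to $S_{q+1,p+1}\Psi=0$ therefore shows that $\cM\theta f=0$, where
\[
f=\ex^{\nu x}\chi(\Psi)=\sum_{n\ge0}f_nx^{e_\delta+n},\qquad f_0=1 .
\]
The only zero of $B_0$ in $e_\delta+\Z$ is $e_\delta$. So $\theta f$ spans the solutions of $\cM$ in $x^{e_\delta}K[[x]]$. Since $\delta$ is a root, $\cP$ has a nonzero solution in that space: start the Frobenius recursion at the largest zero of $P_0$ in $e_\delta+\N$. That solution is also killed by $\cM$. Hence $\cP(\theta f)=0$.

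\medskip\noindent\emph{Step 3: $i\kappa-j$ is a root if $1\le i\le q$ and $1\le j<p$, or if $(i,j)=(q,p)$.} Keep $\delta=i\kappa$. Let $r=mq$ with $m$ large, let $d=rj$, and define $N_0$ by
\[
u+2\delta=j-r\kappa .
\]
At $N_0$ we have $h'=\Delta_{r,j}$, and $N_0=-r+O(1)$. The pairs of positive integers $(r',s')$ with $\Delta_{r',s'}=\Delta_{r,j}$ are
\[
(r+tq,\ j+tp),\quad t\ge0,\qquad\text{and}\qquad(tq,\ (m+t)p-j),\quad t\ge1 .
\]
All of them have $r's'\ge d$. Equality holds for $(r,j)$ and, when $j=p$, also for the different pair $(q,mp)$.

Let $\mathsf G_n$ be the Gram matrix of $V(h')$ at level $n$. By (V1), $\mathsf G_n(N_0)$ is invertible for $n<d$. Also $\det\mathsf G_d$ vanishes at $N_0$, to order at least two if $j=p$. The kernel of $\mathsf G_d(N_0)$ consists of singular vectors, because the form is nondegenerate at the lower levels. By (V2) it is spanned by $S_{r,j}v'$. So the adjugate of the symmetric matrix $\mathsf G_d(N_0)$ is a nonzero multiple of $S_{r,j}v'\otimes S_{r,j}v'$.

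By Lemma~\ref{lem:block}(a), $\psi_n$ is obtained by applying $\mathsf G_n^{-1}$ to a vector of polynomials in $N$. Thus $\psi_n$ is regular at $N_0$ for $n<d$. By Lemma~\ref{lem:block}(c) and \eqref{FF2}, the value of $\chi(\psi_d)\det\mathsf G_d$ at $N_0$ is a nonzero multiple of
\begin{equation}\label{residue}
\prod_{\gamma\in\Gamma_{r,j}}\Big(\frac\gamma2-\nu\Big)\ \prod_{\gamma\in\Gamma_{r,j}}\Delta(u+\gamma).
\end{equation}

We claim that \eqref{residue} is not zero. In the first product $2|\nu|=3\kappa|N_0|=3\kappa r+O(1)$, while $|\gamma|\le\kappa r+O(1)$. In the second product,
\[
u+\gamma=2j'+1-(2i+2i'+1)\kappa,\qquad 0\le i'<r,\quad 0\le j'<j .
\]
Since $\Delta$ vanishes only at $\pm(\kappa-1)$, a zero factor requires
\[
j'=(i+i')\kappa\qquad\text{or}\qquad j'+1=(i+i'+1)\kappa .
\]
The smallest positive multiple of $\kappa$ that is an integer is $q\kappa=p$. The first equation is impossible, because $i\ge1$ and $j'<p$. The second forces $j=p$ and $i<q$, which we excluded. This proves the claim.

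So $f_0,\dots,f_{d-1}$ are regular at $N_0$, and $f_d$ has a pole there, of order at least two if $j=p$. The corresponding coefficient of $\theta f$ is $(e_\delta+d)f_d$. Since $\Delta_{r,j}+rj=\Delta(r\kappa+j)$, we have
\[
e_\delta(N_0)+d=e_{\delta-j}(N_0).
\]
If $j<p$, then $\delta-j\ne0$ and this number is nonzero for large $m$. If $j=p$, the nonconstant affine function $e_\delta+d$ has only a simple zero. In both cases $(e_\delta+d)f_d$ has a pole at $N_0$. Applying \eqref{pole} to $\theta f$ gives $P_0(e_{\delta-j}(N_0),N_0)=0$. This holds for infinitely many $N_0$, so $\delta-j$ is a root.

\medskip\noindent\emph{Step 4: duality.} We have shown, for all coprime $p,q$, that $0$ is a root and that $i\kappa-j$ is a root for $1\le i\le q$ and $0\le j<p$. The substitution \eqref{dual} changes $\widehat R$ only by a rescaling of $x$, which preserves $\theta$. The function $e_\delta$ is invariant under $(\kappa,N,\delta)\mapsto(1/\kappa,-\kappa N,-\delta/\kappa)$. So the result for $(q,p)$ shows that $i\kappa-j$ is also a root for $0\le i<q$ and $1\le j\le p$. These cases exhaust $\fD\cup\{0\}$.
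\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Given \eqref{uniform}, the nonzero operator $\cU=\sum_{j=0}^n(-x/N)^jU_j(\theta+j,N)$ maps $\widehat R$ to a polynomial. By Theorem~\ref{thm:min} it is a left multiple of $\cM$. Its order is $\max_j\deg_kU_j$, which is therefore at least $D$.

For an operator $\mathcal A=\sum_{l=0}^{s}a_l(x)\theta^l$ with $a_l\in K(x)$ and $a_s\ne0$, put
\[
\iota(\mathcal A)=\max_l\deg_xa_l-\deg_xa_s\ \ge0 .
\]
Both terms are additive under composition. For the first, this follows from $x^mP(\theta)\,x^{m'}P'(\theta)=x^{m+m'}P(\theta+m')P'(\theta)$. By Theorem~\ref{thm:lag}, $\iota(\cM)=D-1$. Hence $n\ge\iota(\cU)\ge D-1$.
\end{proof}

\section{Conclusions and remarks}

The time-delay moments obey a recursion of Harer--Zagier type exactly when $\beta$ is rational. For $\beta=2p/q$ the minimal number of terms and the minimal degree in $k$ both equal $pq+p+q$, and \eqref{rec} attains both. The same bounds hold for recursions of the inverse Laguerre moments with coefficients polynomial in $k$, $N$ and $a$: one divides the coefficients by their common power of $a-N$ and sets $a=N$.

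Two questions are left open. For general $(p,q)$ the middle coefficients $C_j$ are obtained from $S_{q+1,p+1}$, that is, by solving the finite linear system $L_1Sv=L_2Sv=0$. A product formula or a combinatorial meaning for them would be of interest. We also expect the method to apply to the Gaussian and Jacobi ensembles, but we have not treated them here.

\appendix
\section{Explicit operators}

Let $\kappa=p/q$. Then $\Delta_{1,1}=0$, $\Delta_{q-1,p+1}=1$ and $\Delta_{1,2p+1}=1+(q-1)(p+1)$. Composing singular vectors and using the uniqueness in (V2), we get $S_{q+1,p+1}=S_{1,2p+1}S_{q-1,p+1}L_{-1}$, where $S_{0,s}=1$. Thus, with $\sigma=0$,
\[
\cM=-x^{D+1}\,S_{1,2p+1}(\cD)\,S_{q-1,p+1}(\cD)\,x^{-1}.
\]
If $\beta$ is an integer then $q\le2$, and both factors are given by the formula of Benoit and Saint-Aubin \cite{BSA}:
\[
S_{1,s}=\sum_{\substack{n_1+\dots+n_l=s\\ l\ge1,\ n_i\ge1}}\frac{(s-1)!^2\,(-\kappa)^{l-s}}{\prod_{t=1}^{l-1}(n_1+\dots+n_t)(n_{t+1}+\dots+n_l)}\,L_{-n_1}\cdots L_{-n_l}.
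\]

For $\beta=2$ this gives $B_0=\theta((\theta-1)^2-a^2)$, $B_1=-(2N+a)(2\theta-1)$ and $B_2=1-\theta$. We recover the recursion of \cite{CMSV},
\[
k\big((k-1)^2-N^2\big)\tau_k+3N^2(2k-3)\tau_{k-1}-N^2(k-3)\tau_{k-2}=0 .
\]

For $\beta=1$ the factors $S_{1,2}$ and $S_{1,3}$ give, respectively,
\begin{gather*}
v_k:=\big(4k(k-1)-N(N+2)\big)\tau_k+6N^2\tau_{k-1}-N^2\tau_{k-2},\\
k(N-k+3)(N+k-1)\,v_k-3N^2(2k-5)\,v_{k-1}+N^2(k-5)\,v_{k-2}=0 .
\end{gather*}
Up to a shift of $k$, the quantity $v_k$ is the left side of the inhomogeneous recursion in \cite{CMSV}.

For $\beta=3$, the first integer value not covered by \cite{RF}, we have
\[
\cM=-x^{12}S_{1,7}(\cD)S_{1,4}(\cD)x^{-1},\qquad \fD=\{\pm\tfrac12,\pm1,\pm\tfrac32,\pm2,\pm3\}.
\]
The recursion has eleven terms, with $C_0=k\prod_{\delta\in\fD}\big(k-\delta(N-1)-\tfrac23\delta(\delta+1)\big)$ and $C_{10}=-\tfrac{81}4N^{10}(k-11)$.

\end{document}
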